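\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,float}
\usepackage[font=small,skip=4pt]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A computer-free construction of a\\ D-optimal design of order 198}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgiou and Stylianou that the largest determinant of a $\pm1$ matrix of order $198$ is $2^{99}\cdot197\cdot98^{98}$. Earlier extremal matrices came from large computer searches, and each is certified by counting $1{,}764$ differences modulo $99$. Our matrix is built from the quadratic and cubic characters modulo $7$ and Hadamard matrices of orders $4$ and $8$. Its Gram matrix is computed on a few invariant subspaces. The numerical work amounts to thirty differences modulo $7$ and two matrix products, of orders two and three. The original theorem also asserts that two listed subsets of $\Z_{99}$ form a supplementary difference set. We confirm that assertion separately by counting; the existence proof no longer depends on it.
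\end{abstract}

\section{Introduction}
Ehlich \cite{Eh64} and Wojtas \cite{Wo64} proved that, when $v$ is odd, every $2v\times2v$ matrix $M$ with entries $\pm1$ satisfies
\begin{equation}\label{eq:EW}
 |\det M|\le 2^v(2v-1)(v-1)^{v-1}.
\end{equation}
In the case of equality, $M$ is a \emph{D-optimal design}; see the survey \cite{BEHO21}. Infinite families have $v=q^2+q+1$ \cite{KKS91} or $v=q^2+(q+1)^2$ \cite{Wh90} for suitable prime powers $q$. Neither form gives $v=99$, and $198$ was left as the first open order in \cite{DK15}.

Georgiou and Stylianou \cite{GS26} settled this order with a supplementary difference set (SDS) in $\Z_{99}$, found in about $3{,}200$ CPU-hours. Barford \cite{Ba26} then found eighteen further designs by a distributed search. All these matrices are formed from two circulants. The proof in each case is to list $85$ residues and count their $\binom{43}2+\binom{42}2=1{,}764$ differences, or equivalently to compute the autocorrelations. A machine does this at once, but the count gives no reason why the differences balance.

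We use the decomposition $99=1+7\cdot8+7\cdot6$ instead. Our design is a sum $M_0+K$ of two matrices with complementary supports. The first consists mainly of constant blocks and acts as $-2I$ on a subspace of dimension $140$. The second is skew-symmetric, has square $-192I$ on that subspace, and vanishes on its orthogonal complement. The required Gram eigenvalue $196$ therefore arises as $4+192$. Character identities give it as $4(21+28)$ on another $28$ dimensions, and two small matrix products deal with the last $30$. Every calculation is displayed, and \eqref{eq:EW} is the only substantial result quoted.

The devices used have classical sources. Rank-one blocks made from Hadamard rows go back to Kharaghani \cite{Kh85} and Craigen's weaving \cite{Cr93}. Separating $2\times2$ blocks into constant and alternating parts is a feature of Miyamoto's construction \cite{Mi91}. The matrix $F$ below has the shape of the twin-prime construction \cite{SS58}, and our graph decomposition uses Bose's mixed differences \cite{Bo39}. An earlier D-optimal design not of two-circulant type is that of order $150$ in \cite{HK98}. The contribution here is the combination that reaches order $198$.

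The main theorem of \cite{GS26} has three assertions: a design exists, the maximal determinant has the stated value, and a particular pair of sets is an SDS. We prove all three, but the simplification concerns the first two. The third is a property of given data, and our check of it is a count, as in \cite{GS26}.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:core} and~\ref{sec:skew} supply the two ingredients, and Section~\ref{sec:design} assembles the design and checks the SDS. Section~\ref{sec:end} comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Small matrices}
Write $I_n$ for the identity matrix and $J_n$, $J_{m\times n}$ for all-ones matrices. For $p=3,7$, let $Q_p=(\chi(y-x))_{x,y\in\Z_p}$, where $\chi$ is the quadratic character modulo $p$ and $\chi(0)=0$. These Paley matrices \cite{Pa33} satisfy
\begin{equation}\label{eq:paley}
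 Q_p^\top=-Q_p,\qquad Q_pJ_p=J_pQ_p=0,\qquad Q_p^2=J_p-pI_p.
\end{equation}
We also use
\[
 j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 W=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},
 \qquad j^2=-I_2,\quad W^2=-3I_4.
\]
Abbreviate $aI_2+bj$ to $a+bj$. Such matrices multiply like complex numbers, with transposition as conjugation. Put $h=1+j$ and $\bar h=1-j$. All entries of $h$ and $\bar h$ are $\pm1$.

\subsection{Points and subspaces}
Rows and columns will be indexed by $198$ \emph{points}, forming two \emph{halves}. Each half is a copy of
\[
 \{\infty\}\ \cup\ \bigl(\Z_7\times\{1,\dots,8\}\bigr)\ \cup\ \bigl(\Z_7\times\Z_3\times\{1,2\}\bigr).
\]
The \emph{level} of a point other than $\infty$ is its coordinate in $\Z_7$. At each level, each half has an \emph{octet} of eight points and a \emph{sextet} of six. The $\Z_3$-coordinate divides a sextet into three \emph{pairs}. A matrix position is \emph{open} if its row and column are points of two different levels and at least one of them lies in an octet. Positions involving $\infty$ are not open.

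The space $\R^{198}$ is the orthogonal sum of the following subspaces, of dimensions $140$, $28$ and $30$:
\begin{itemize}
\item $V_1$: vectors that vanish at both points $\infty$ and sum to zero on every octet and every pair;
\item $V_2$: vectors supported on the sextets, constant on every pair and summing to zero on every sextet;
\item $V_3$: vectors constant on every octet and every sextet.
\end{itemize}

\section{A character matrix of order 42}\label{sec:core}
The first ingredient has one row and one column for each pair. It will determine the design on $V_2$, while its block sums enter the calculation on $V_3$.

\begin{lemma}\label{lem:C}
There is a matrix $C$ indexed by $\{1,2\}\times\Z_7\times\Z_3$, with zero diagonal and entries $\pm1$ elsewhere, such that
\begin{enumerate}
\item[\textup{(a)}] its $3\times3$ blocks are circulant, and their row sums form the matrix $(3-4j)\otimes I_7-\bar h\otimes J_7$;
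\item[\textup{(b)}] $CC^\top=49I$ on the vectors whose sums over the $\Z_3$-coordinate all vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell\colon\Z_7^\times\to\Z_3$ be the homomorphism sending $\pm1,\pm2,\pm4$ to $0,1,2$. Let $L$ be the $\{0,1\}$-matrix on $\Z_7\times\Z_3$ with a one in position $((x,a),(y,b))$ exactly when $y\ne x$ and $b-a=\ell(y-x)$. Each row has six ones, and distinct rows with the same $x$ have none in common. For $x\ne x'$, the common ones of rows $(x,a)$ and $(x',a')$ correspond to the $y\ne x,x'$ with $\ell\bigl((y-x)/(y-x')\bigr)=a'-a$. The quotient runs once through $2,3,4,5,6$, where $\ell$ takes the values $1,2,2,1,0$. Hence
\begin{equation}\label{eq:L}
 LL^\top=7I-J_7\otimes I_3+2(J_7-I_7)\otimes J_3.
\end{equation}
Define
\[
 F=Q_7\otimes Q_3+I_7\otimes J_3-J_7\otimes I_3,\qquad
 G=(J_7-2I_7)\otimes J_3-2L,\qquad
 C=\begin{pmatrix}F&G\\-G^\top&F\end{pmatrix}.
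\]
The matrix $F$ is symmetric, with zero diagonal and entries $\pm1$ elsewhere, and $G$ has entries $\pm1$. Their $3\times3$ blocks are circulant, with row sums forming $3I_7-J_7$ and $J_7-4I_7$, respectively. This proves (a).

Both $F$ and $G$ are invariant under translation in the abelian group $\Z_7\times\Z_3$. Thus $F,G,G^\top$ commute, and $CC^\top=I_2\otimes(F^2+GG^\top)$. These matrices preserve the zero-sum condition in (b), and under that condition every term with a factor $J_3$ vanishes. Equations \eqref{eq:paley} and \eqref{eq:L} then give
\[
 F^2=21I+4J_7\otimes I_3,\qquad GG^\top=28I-4J_7\otimes I_3
\]
on such vectors. Adding proves (b).
\end{proof}

\section{A skew matrix on the open positions}\label{sec:skew}
The second ingredient fills the open positions with rank-one blocks of order eight. We arrange the blocks along copies of the complete graph on four vertices and of the cube. Both graphs are known to have skew signed adjacency matrices with square $-3I$ \cite{GX12}, namely $W$ and $\left(\begin{smallmatrix}0&W\\W&0\end{smallmatrix}\right)$.

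\begin{lemma}\label{lem:K}
There is a skew-symmetric matrix $K$, with entries $\pm1$ in the open positions and zeros elsewhere, that vanishes on $V_2\oplus V_3$, preserves $V_1$, and satisfies $K^2=-192I$ on $V_1$.
\end{lemma}

\begin{proof}
Let $A_x,B_x$ be the two octets of level $x$. Divide the six pairs of that level into a union $S_x$ of four pairs and a union $R_x$ of two, and put $T_x=R_x\cup R_{x+4}$. Form a graph $\Gamma$ whose $28$ vertices are the eight-point sets $A_x,B_x,S_x,T_x$, by joining
\begin{itemize}
\item any two octets of different levels;
\item $S_x$ to $A_y$ and $B_y$ whenever $y\ne x$;
\item $T_x$ to $A_y$ and $B_y$ whenever $y-x\in\{1,2,3\}$.
\end{itemize}
A point of $R_x$ lies in $T_x$ and $T_{x+3}$, whose neighbours have levels $x+\{1,2,3\}$ and $x+\{4,5,6\}$. Therefore the rectangles $P\times P'$, over ordered pairs of adjacent vertices of $\Gamma$, partition the open positions.

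Table~\ref{tab:base} lists three complete graphs and one cube. In the cube, the $k$th vertex of the first quadruple is joined to the $l$th vertex of the second when $k\ne l$. Each difference allowed in $\Gamma$ appears exactly once in its column. The translates of these four graphs modulo $7$, which we call \emph{pieces}, thus partition the edges of $\Gamma$. Each of $A_x,B_x,S_x,T_x$ lies in $7,7,4,2$ pieces, respectively.

\begin{table}[H]
\centering\small
\caption{The four base graphs. An edge $P_xP'_y$ contributes $y-x$ modulo $7$ to column $PP'$.}\label{tab:base}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccccc}
\toprule
Vertices & $AA$ & $BB$ & $AB$ & $SA$ & $SB$ & $TA$ & $TB$\\
\midrule
$S_0,A_1,A_2,A_6$ & $\pm1,\pm2,\pm3$ & & & $1,2,6$ & & & \\
$S_0,A_4,B_5,B_6$ & & $\pm1$ & $1,2$ & $4$ & $5,6$ & & \\
$S_0,A_5,B_1,B_4$ & & $\pm3$ & $3,6$ & $5$ & $1,4$ & & \\
$(A_0,A_1,B_0,B_1)$, $(S_5,T_6,T_5,B_5)$ & & $\pm2$ & $4,5$ & $3$ & $2,3$ & $1,2,3$ & $1,2,3$\\
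\bottomrule
\end{tabular}
\end{table}

We now choose $7,7,4,2$ vectors for these four sets, each vector being $\pm1$ on its set and zero outside. On an octet, take the seven nonconstant rows of a normalised Hadamard matrix of order $8$. On $S_x$, take the rows of $H\otimes(1,-1)$, where $H$ is a Hadamard matrix of order $4$ and points are listed pair by pair. On $T_x$, take $u_x\pm w_{x+4}$, where $u_x=(1,-1,1,-1)$ and $w_x=(1,-1,-1,1)$ are supported on $R_x$. These $140$ vectors are mutually orthogonal and lie in $V_1$. The matrix $U$ having them as columns therefore satisfies $U^\top U=8I$, and $UU^\top=8I$ on $V_1$.

At each vertex of $\Gamma$, assign its vectors bijectively to the pieces containing it. Order the columns of $U$ piece by piece, following the vertex order in the table. Let $\Omega$ be block diagonal, with a block $W$ for each complete graph and a block $\left(\begin{smallmatrix}0&W\\W&0\end{smallmatrix}\right)$ for each cube. Then $\Omega^\top=-\Omega$ and $\Omega^2=-3I$. Put
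\[
 K=U\Omega U^\top.
\]
Every ordered pair $(P,P')$ of adjacent vertices corresponds to exactly one nonzero entry of $\Omega$, and that entry contributes a $\pm1$ block on $P\times P'$. So $K$ has the stated entries. It is skew-symmetric, vanishes on $V_1^\perp$ and has image in $V_1$. Finally, $K^2=8U\Omega^2U^\top=-24UU^\top$, which is $-192I$ on $V_1$.
\end{proof}

\section{Application to order 198}\label{sec:design}

\subsection{The maximal determinant}
The positions that are not open are filled using $C$ and constant blocks. The two lemmas then leave only $V_3$ to be examined.

\begin{theorem}\label{thm:main}
There is a $\pm1$ matrix of order $198$ attaining \eqref{eq:EW}. Consequently, the largest determinant at this order is $2^{99}\cdot197\cdot98^{98}$.
\end{theorem}

\begin{proof}
List the two points $\infty$ first, then the octets, then the sextets. With the first Kronecker factor recording the half, define
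\[
 M_0=\begin{pmatrix}
 -\bar h & h\otimes J_{1\times56} & \bar h\otimes J_{1\times42}\\[2pt]
 h\otimes J_{56\times1} & h\otimes I_7\otimes J_8-2I & -\bar h\otimes I_7\otimes J_{8\times6}\\[2pt]
 -h\otimes J_{42\times1} & h\otimes I_7\otimes J_{6\times8} & (C+I)\otimes J_2-2I
 \end{pmatrix},
 \qquad M=M_0+K.
\]
The entries of $M_0$ are zero in the open positions and $\pm1$ elsewhere, so $M$ is a $\pm1$ matrix. We compute $MM^\top$ on each subspace.

On $V_1$, every term of $M_0$ or $M_0^\top$ other than $-2I$ vanishes. Lemma~\ref{lem:K} gives
\[
 MM^\top=(-2I+K)(-2I-K)=4I-K^2=196I.
\]

Identify a vector of $V_2$ with its $42$ values on the pairs. Then $M$ and $M^\top$ act on $V_2$ as $2C$ and $2C^\top$, so $MM^\top=196I$ by Lemma~\ref{lem:C}(b).

Describe a vector of $V_3$ by its values $\alpha,\beta_x,\gamma_x\in\R^2$ on the two points $\infty$, the two octets of level $x$ and the two sextets of level $x$. By Lemma~\ref{lem:C}(a), $M$ preserves $V_3$ and acts by
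\begin{align*}
 \alpha&\mapsto-\bar h\alpha+8h\textstyle\sum_y\beta_y+6\bar h\sum_y\gamma_y,\\
 \beta_x&\mapsto h\alpha+(6+8j)\beta_x-6\bar h\gamma_x,\\
 \gamma_x&\mapsto-h\alpha+8h\beta_x+(6-8j)\gamma_x-2\bar h\textstyle\sum_y\gamma_y.
\end{align*}
The action of $M^\top$ is read from $M_0^\top$ in the same way, since a circulant block has equal row and column sums. On the $24$-dimensional subspace where $\alpha=\sum\beta_y=\sum\gamma_y=0$, the product $MM^\top$ acts on each $(\beta_x,\gamma_x)$ as
\[
 \begin{pmatrix}6+8j&-6\bar h\\8h&6-8j\end{pmatrix}
 \begin{pmatrix}6-8j&6\bar h\\-8h&6+8j\end{pmatrix}
 =\begin{pmatrix}196&0\\0&196\end{pmatrix},
\]
because $h\bar h=2$. On the remaining six dimensions, $\beta_x=\beta$ and $\gamma_x=\gamma$ do not depend on $x$, and $MM^\top$ acts on $(\alpha,\beta,\gamma)$ as
\[
 \begin{pmatrix}-\bar h&56h&42\bar h\\ h&6+8j&-6\bar h\\ -h&8h&-8+6j\end{pmatrix}
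 \begin{pmatrix}-h&56\bar h&-42\bar h\\ \bar h&6-8j&6\bar h\\ h&-8h&-8-6j\end{pmatrix}
 =196I+2\begin{pmatrix}1&56&42\\1&56&42\\1&56&42\end{pmatrix}.
\]
Here we used $h^2=2j$, $\bar h(6+8j)=14+2j$, $h(-8+6j)=-14-2j$ and their conjugates. The last summand has rank one and trace $198$, and it acts once in each half.

Thus $MM^\top$ has the eigenvalue $394$ twice, and its other $196$ eigenvalues equal $196$. Hence $|\det M|=394\cdot196^{98}=2^{99}\cdot197\cdot98^{98}$, which is the upper bound \eqref{eq:EW} for $v=99$.
\end{proof}

\subsection{The parameter set \texorpdfstring{$(99;43,42;36)$}{(99;43,42;36)}}
For $Z\subseteq\Z_{99}$, put $\lambda_Z(t)=|Z\cap(Z+t)|$. Sets $X,Y$ of sizes $43,42$ form an SDS $(99;43,42;36)$ if $\lambda_X(t)+\lambda_Y(t)=36$ for all $t\ne0$. The next statement is the remaining assertion of the theorem in \cite{GS26}. The sets and the method of checking are theirs; we record the individual counts. Nothing above relies on it.

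\begin{proposition}\label{prop:sds}
The following subsets of $\Z_{99}$ form an SDS $(99;43,42;36)$:
\begin{align*}
X&=\{0,1,3,5,11,16,22,23,24,28,29,31,36,37,40,44,45,46,48,50,54,55,56,58,59,60,\\
&\qquad 61,63,72,73,74,75,79,81,82,84,86,88,89,90,92,93,96\},\\
Y&=\{0,2,3,11,12,19,21,22,24,27,31,34,35,38,43,44,49,50,51,54,55,57,59,60,69,71,\\
&\qquad 72,74,75,77,78,79,81,84,85,88,89,90,92,94,96,97\}.
\end{align*}
\end{proposition}

\begin{proof}
The sets have $43$ and $42$ elements. Since $\lambda_Z(-t)=\lambda_Z(t)$, it suffices to take $1\le t\le49$. Table~\ref{tab:counts} gives the two intersection sizes for each such $t$, and they always add to $36$.
\end{proof}

\begin{table}[H]
\centering\small
\caption{The values $\lambda_X(t),\lambda_Y(t)$ for $t=r+s$. Their totals are $903=\binom{43}2$ and $861=\binom{42}2$.}\label{tab:counts}
\begin{tabular}{r*{7}{c}}
\toprule
$r\backslash s$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
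\midrule
0  & 19, 17 & 20, 16 & 16, 20 & 19, 17 & 17, 19 & 19, 17 & 18, 18\\
7  & 20, 16 & 18, 18 & 17, 19 & 19, 17 & 18, 18 & 19, 17 & 21, 15\\
14 & 19, 17 & 17, 19 & 18, 18 & 21, 15 & 17, 19 & 17, 19 & 18, 18\\
21 & 15, 21 & 19, 17 & 16, 20 & 18, 18 & 20, 16 & 19, 17 & 19, 17\\
28 & 20, 16 & 18, 18 & 19, 17 & 19, 17 & 17, 19 & 20, 16 & 19, 17\\
35 & 19, 17 & 19, 17 & 18, 18 & 19, 17 & 17, 19 & 17, 19 & 18, 18\\
42 & 20, 16 & 21, 15 & 18, 18 & 18, 18 & 17, 19 & 18, 18 & 19, 17\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion and further applications}\label{sec:end}
The maximal determinant at order $198$ follows from two short lemmas over $\Z_7$ and a block calculation, with no machine search or verification. The construction does not produce a cyclic SDS. For the parameters $(99;43,42;36)$ we know only the examples found by search in \cite{GS26,Ba26}.

The identities behind the construction are the case $q=7$ of
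\[
 2q^2+1=1+q(q+1)+q(q-1),\qquad 4q^2=4+4(q^2-1).
\]
They suggest trying the same layout at order $4q^2+2$ for other prime powers $q\equiv3\pmod4$. Lemma~\ref{lem:K} uses the special relation $4(7^2-1)=3\cdot8^2$, however, so a different skew matrix would be needed. We claim no further orders.

\paragraph{Data availability.}
Everything needed to write down and check the design appears in the text.

\begin{thebibliography}{99}\small
\bibitem{Ba26} P. Barford, Network-enhanced search: restructuring combinatorial search to exploit communication, arXiv:2611.36199 (2026).
\bibitem{Bo39} R. C. Bose, On the construction of balanced incomplete block designs, \emph{Ann. Eugenics} 9 (1939), 353--399.
\bibitem{BEHO21} P. Browne, R. Egan, F. Hegarty and P. \'O Cath\'ain, A survey of the Hadamard maximal determinant problem, \emph{Electron. J. Combin.} 28(4) (2021), P4.41.
\bibitem{Cr93} R. Craigen, The craft of weaving matrices, \emph{Congr. Numer.} 92 (1993), 9--28.
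\bibitem{DK15} D. \v Z. \DJ okovi\'c and I. S. Kotsireas, D-optimal matrices of orders 118, 138, 150, 154 and 174, in \emph{Algebraic Design Theory and Hadamard Matrices}, Springer, 2015; arXiv:1408.6116.
\bibitem{Eh64} H. Ehlich, Determinantenabsch\"atzungen f\"ur bin\"are Matrizen, \emph{Math. Z.} 83 (1964), 123--132.
\bibitem{GS26} S. D. Georgiou and S. Stylianou, An exact compression-and-lifting procedure and D-optimal designs of orders 198 and 170, arXiv:2610.33418 (2026).
\bibitem{GX12} S.-C. Gong and G.-H. Xu, 3-regular digraphs with optimum skew energy, \emph{Linear Algebra Appl.} 436 (2012), 465--471.
\bibitem{HK98} W. H. Holzmann and H. Kharaghani, A D-optimal design of order 150, \emph{Discrete Math.} 190 (1998), 265--269.
\bibitem{Kh85} H. Kharaghani, New class of weighing matrices, \emph{Ars Combin.} 19 (1985), 69--72.
\bibitem{KKS91} C. Koukouvinos, S. Kounias and J. Seberry, Supplementary difference sets and optimal designs, \emph{Discrete Math.} 88 (1991), 49--58.
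\bibitem{Mi91} M. Miyamoto, A construction of Hadamard matrices, \emph{J. Combin. Theory Ser. A} 57 (1991), 86--108.
\bibitem{Pa33} R. E. A. C. Paley, On orthogonal matrices, \emph{J. Math. Phys.} 12 (1933), 311--320.
\bibitem{SS58} R. G. Stanton and D. A. Sprott, A family of difference sets, \emph{Canad. J. Math.} 10 (1958), 73--77.
\bibitem{Wh90} A. L. Whiteman, A family of D-optimal designs, \emph{Ars Combin.} 30 (1990), 23--26.
\bibitem{Wo64} M. Wojtas, On Hadamard's inequality for the determinants of order non-divisible by 4, \emph{Colloq. Math.} 12 (1964), 73--83.
\end{thebibliography}

\end{document}
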